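\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\setenumerate[1]{label=\normalfont(\alph*),leftmargin=25pt}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\bV}{\mathbf V}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bg}{\mathbf g}
\newcommand{\cEnd}{\mathcal E\!\mathit{nd}}
\newcommand{\cHom}{\mathcal H\!\mathit{om}}
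\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Sing}{Sing}

\title[Rigid bundles from smoothings of minimal singularities]{Rigid bundles and orthogonal collections from smoothings of minimal surface singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study smoothings of a normal projective surface with $p_g=q=0$ at a rational singularity with reduced fundamental cycle. We classify the rigid bundles on the general fiber, twisted or not, which become projectively trivial in the limit. For a $\Q$-Gorenstein smoothing of $\frac1{dn^2}(1,dna-1)$, this gives $d$ orthogonal exceptional twisted bundles of rank $n$ with no hypothesis on the class group, shows that they are unique, and determines exactly when they are untwisted.
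\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a normal projective surface with $H^1(\cO_X)=H^2(\cO_X)=0$, and let $\cX/(0\in\Delta)$ be a smoothing with general fiber $S$. Fix a singular point $P\in X$, with link $L$ and Milnor fiber $M\subset S$. Suppose first that $P$ is a singularity $\frac1{dn^2}(1,dna-1)$ of class T and that the smoothing is $\Q$-Gorenstein. Extending the case $d=1$ due to Hacking \cite{Hacking}, Cho \cite{Cho} constructed $d$ orthogonal exceptional bundles of rank $n$ on $S$. His theorem needs a Weil divisor $D$ on $X$ which generates $H_1(L;\Z)/n^2$ and satisfies a condition at every other singular point. This leaves two questions.
\begin{quote}
What happens when there is no such divisor? Exactly which bundles on $S$ does the smoothing of a singular point produce?
\end{quote}
We answer both for every smoothing of a \emph{minimal} singularity, that is, a rational singularity with reduced fundamental cycle. All cyclic quotient singularities are minimal, and every tree is the resolution graph of some minimal singularity.

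Away from the singular locus, the bundles of Hacking and Cho degenerate to a sum of copies of one line bundle. We take this property as a definition. A bundle $E$ on $S$, possibly twisted by a Brauer class, is called \emph{vanishing} (at $P$) if, after a finite base change, $\cEnd\,E$ extends to an Azumaya algebra on $\cX\setminus\{P\}$ whose restriction to $X\setminus\{P\}$ is a matrix algebra. The extension has a topological invariant in $H_2(M;\Q/\Z)$, which we call its \emph{type}.

Following de Jong and van Straten \cite{dJvS}, a smoothing of a minimal singularity of multiplicity $k+1$ has an \emph{incidence matrix} $I$. It is a $k\times N$ matrix with entries $0$ and $1$, and
\[
H_2(M;\Q/\Z)=\ker\bigl(I\colon(\Q/\Z)^N\to(\Q/\Z)^k\bigr),\qquad H_1(M;\Z)=\coker I.
\]

\begin{theorem}[see Theorem~\ref{thm:main} for details]\label{thm:intro}
Let $P\in X$ be a minimal singularity, let $\cX$ be any smoothing, and let $\bfm\in\{0,\ldots,r-1\}^N$. A rigid vanishing bundle $E$ of rank $r$ and type $\bfm/r$ exists if and only if
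\[
I\bfm\equiv0\pmod r\quad\text{and}\quad \GL_r\text{ has an open orbit on }\prod_{p=1}^N\Gr(m_p,r).
\]
The bundle $E$ is unique up to tensoring with a line bundle. The algebra $\End E$ is the algebra of matrices preserving a general configuration of subspaces of dimensions $m_1,\ldots,m_N$. The Brauer class of $E$ is the image of $I\bfm/r$ under $H_1(M;\Z)\to H_1(S;\Z)\simeq\Br S$.
\end{theorem}

The open orbit condition can be decided by Schofield's algorithm \cite{Schofield}. The theorem describes all orthogonal collections whose direct sum is vanishing: they come from repeated columns of $I$, and their length is at most $b_2(M)+1$ (Corollary~\ref{cor:orth}). For singularities of class T we solve the numerical conditions for exceptional bundles completely. The outcome is the following form of Cho's theorem.

\begin{theorem}[see Theorem~\ref{thm:T} for details]\label{thm:introT}
Let $(P\in X)\simeq\frac1{dn^2}(1,dna-1)$ with $n\ge2$, and let $\cX$ be $\Q$-Gorenstein at $P$. Then $S$ carries an orthogonal collection $E_1,\ldots,E_d$ of exceptional vanishing bundles of rank $n$, twisted by a generator of the image of $H_1(M;\Z)\to H_1(S;\Z)$. Up to dualizing and tensoring with line bundles, there is no other exceptional vanishing bundle of rank greater than one. In particular, untwisted ones exist if and only if $H_1(M;\Z)\to H_1(S;\Z)$ is zero.
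\end{theorem}

In both theorems the other singularities of $X$ are arbitrary normal singularities. Cho's hypotheses imply that $H_1(M;\Z)\to H_1(S;\Z)$ is zero (Remark~\ref{rmk:Cho}). Enriques surfaces show that the twist cannot be avoided in general (\S\ref{subsec:examples}).

The closest results after \cite{Cho} are those of Kawamata and of Tevelev and Urz\'ua. Kawamata \cite{Kawamata} recovered Cho's collection from a noncommutative deformation of a divisorial sheaf. Tevelev and Urz\'ua \cite{TU} constructed strong exceptional collections for sufficiently general smoothings of any cyclic quotient singularity; see also \cite{LT}. These are existence theorems for cyclic quotient singularities, and they assume that a global divisor generates the local class group. That the Brauer group measures the failure of this assumption was shown, for the singular surface itself, by Karmazyn, Kuznetsov and Shinder \cite{KKS}. What is new here is the classification, its range, and the exact Brauer class on the smooth fiber. We do not treat singularities with nonreduced fundamental cycle, and we make no claim about exceptional bundles on $S$ which are not vanishing.

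The proof does not use the earlier constructions. We show that the problem depends only on the germ $(P\in\cX)$, and we realize this germ in a family of ruled surfaces. On that family the bundles can be written down directly.

\subsection*{Notations and conventions}
\begin{itemize}[leftmargin=25pt]
\item The ground field is $\C$. Put $R=\C\{t\}$ and $\hat R=\C[[t]]$. A smoothing is a flat projective scheme over $R$ (or $\hat R$) with smooth generic fiber. Base changes $t\mapsto t^e$ are not shown in the notation. A statement about the general fiber is a statement about $\cX_t$ for all small $t\ne0$.
\item A twisted bundle $E$ is determined by the Azumaya algebra $\cEnd\,E$ up to tensoring with a line bundle, and $\Ext^p(E,E)=H^p(\cEnd\,E)$. It is \emph{rigid} if these groups vanish for $p>0$, and \emph{exceptional} if moreover $\End E=\C$. Exceptional objects are \emph{orthogonal} if all $\Ext$ groups between them vanish, in both directions.
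\item Since $H^1(\cO_S)=H^2(\cO_S)=0$, we have $\Br S\simeq H^3(S;\Z)\simeq H_1(S;\Z)$. We choose the sign of this identification so that \eqref{eq:Brauer} holds.
\item We use Artin's approximation theorem \cite{ArtinApprox} in two ways. First, an isomorphism between the $t$-adic completions of finitely presented objects near $P$ can be replaced by an isomorphism on an \'etale neighborhood of $P$, with the same reduction modulo $t$. Second, finitely presented data over $\hat R$ are defined over a finitely generated $R$-subalgebra. They can be specialized to $R$ without changing their reduction modulo $t$, or any given constructible property of their generic fiber. We refer to the two steps together as \emph{approximation}.
\end{itemize}

\section{Exceptional configurations}\label{sec:config}

A \emph{configuration} $\bV$ is a vector space $V$ of dimension $r>0$ with subspaces $V_1,\ldots,V_N$. Its dimension vector is $(r;\bfm)$, where $m_p=\dim V_p$, and we put $|\bfm|=\sum m_p$. We regard $\bV$ as an object of the hereditary category of representations of the $N$-subspace quiver. There is an exact sequence
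\begin{multline}\label{eq:quiver}
0\to\Hom(\bV,\bV')\to\Hom(V,V')\\
\to\bigoplus_p\Hom(V_p,V'/V'_p)\to\Ext^1(\bV,\bV')\to0,
\end{multline}
and the Euler form of the category is
\begin{equation}\label{eq:Euler}
\chi(\bV,\bV')=rr'-\sum_pm_p(r'-m'_p).
\end{equation}
For $\bV=\bV'$, the middle arrow of \eqref{eq:quiver} is the differential of the action of $\GL(V)$ on $\prod\Gr(m_p,V)$. Thus $\bV$ is rigid if and only if its orbit is open. In particular, a rigid configuration is determined by its dimension vector.

Let $\rho\colon Y\to T$ be the blow up of a smooth projective surface at distinct points $x_1,\ldots,x_N$, with exceptional curves $C_p$. Given a bundle $G$ on $T$ and subspaces $V_p$ of its fibers $G(x_p)$, let
\[
\rho^*G\subset E(G,V_\bullet)\subset\rho^*G\bigl(\textstyle\sum C_p\bigr)
\]
be the sheaf of sections whose polar part along $C_p$ lies in $V_p$ for each $p$. If $G=V\otimes\cO_T$, we denote it by $E(\bV)$. Then $c_1(E(\bV))=\sum m_pC_p$.

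\begin{lemma}\label{lem:blowup}
The sheaf $E=E(G,V_\bullet)$ is locally free, $R^1\rho_*\cEnd\,E=0$, and there is an exact sequence
\[
0\to\rho_*\cEnd\,E\to\cEnd\,G\to\bigoplus_p\Hom(V_p,G(x_p)/V_p)\to0.
\]
In particular, if $T$ is rational, then $\Ext^*(E(\bV),E(\bV))\simeq\Ext^*(\bV,\bV)$.
\end{lemma}
\begin{proof}
Over a neighborhood of $x_p$ we have $E\simeq\cO(C_p)^{m_p}\oplus\cO^{r-m_p}$. Now use $\mathbf R\rho_*\cO=\mathbf R\rho_*\cO(C_p)=\cO$ and $\mathbf R\rho_*\cO(-C_p)=\mathfrak m_{x_p}$, and compare with \eqref{eq:quiver}.
\end{proof}

\begin{lemma}\label{lem:coprime}
If $\bV$ is exceptional, then $\gcd(r,|\bfm|)=1$.
\end{lemma}
\begin{proof}
We restrict to an anticanonical curve, as in \cite{KO}. Take $T=\P^2$ and put the points $x_p$ on a smooth cubic, with proper transform $\Theta\in|-K_Y|$. The bundle $E=E(\bV)$ is exceptional, so $H^1(\cEnd\,E(-\Theta))=0$ by Serre duality. Hence $E|_\Theta$ is simple. A simple bundle on an elliptic curve has coprime rank and degree \cite{Atiyah}, and here the degree is $|\bfm|$.
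\end{proof}

\begin{proposition}\label{prop:orth}
Exceptional configurations $\bV^1,\ldots,\bV^d$, $d\ge2$, are pairwise orthogonal if and only if their dimension vectors are $(n;\mathbf c+\varepsilon e_{p_i})$, where $\varepsilon=\pm1$, the indices $p_1,\ldots,p_d$ are distinct, and $c_{p_1}=\ldots=c_{p_d}$.
\end{proposition}
\begin{proof}
Put $\{\bV,\bV'\}=\chi(\bV,\bV')-\chi(\bV',\bV)=r|\bfm'|-r'|\bfm|$. If $\bV,\bV'$ are exceptional with $r=r'$ and $|\bfm|=|\bfm'|$, then \eqref{eq:Euler} gives
\begin{equation}\label{eq:distance}
\chi(\bV,\bV')=\chi(\bV',\bV)=1-\tfrac12\|\bfm-\bfm'\|^2.
\end{equation}

Suppose that the $\bV^i$ are orthogonal. Then $\{\bV^i,\bV^j\}=0$, so $r_i$ and $|\bfm^i|$ do not depend on $i$, by Lemma~\ref{lem:coprime}. By \eqref{eq:distance}, each difference $\bfm^i-\bfm^j$ with $i\neq j$ has the form $e_p-e_q$. The vectors $\bfm^i-\bfm^1$, $i>1$, have pairwise products $1$, so they share either their positive or their negative entry. Thus $\bfm^i=\mathbf c+\varepsilon e_{p_i}$. Since $\chi(\bV^i,\bV^i)=1$, the norm of $\bfm^i$ does not depend on $i$, and so the $c_{p_i}$ are equal.

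For the converse, by \eqref{eq:distance} it suffices to show that $\Hom(\bV^i,\bV^j)=0$ for $i\ne j$. We use the stability of exceptional representations (cf.\ \cite{Schofield}). Let $\mathbf W$ be a nonzero proper subrepresentation of an exceptional $\bV$, with quotient $\mathbf Q$. Then $\Ext^1(\mathbf W,\mathbf Q)=0$, being a quotient of $\Ext^1(\bV,\bV)$. Also $\Hom(\mathbf Q,\mathbf W)=0$ and $\Ext^1(\mathbf Q,\mathbf W)\ne0$, because $\End\bV=\C$. Therefore
\[
\{\mathbf W,\bV\}=\{\mathbf W,\mathbf Q\}>0,\qquad\{\mathbf Q,\bV\}<0.
\]
Apply this to the image of a nonzero map $\bV^i\to\bV^j$. As $\{-,\bV^i\}=\{-,\bV^j\}$, the map must be an isomorphism. This is impossible for $i\ne j$.
\end{proof}

For coprime $x,y>0$, define a list $\bg(x,y)$ by
\[
\bg(1,1)=(1),\qquad \bg(x+y,y)=\bg(y,x+y)=(\bg(x,y),\,y).
\]
Its entries are the sides of the squares into which the Euclidean algorithm cuts an $x\times y$ rectangle. For example, $\bg(5,2)=(1,1,2,2)$. By induction,
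\begin{equation}\label{eq:sums}
\sum_{g\in\bg(x,y)}g=x+y-1,\qquad\sum_{g\in\bg(x,y)}g^2=xy.
\end{equation}

\begin{proposition}\label{prop:Euclid}
For coprime $n>b>0$, there is an exceptional configuration with dimension vector $(n;\bg(n,b),1)$.
\end{proposition}
\begin{proof}
By \eqref{eq:Euler} and \eqref{eq:sums} we have $\chi=1$, so it suffices to find a configuration with only scalar endomorphisms. For $b=1$, take $n+1$ general lines in $\C^n$.

For $b>1$ we use a reflection functor \cite{BGP}. Write $n=qb+c$ with $0<c<b$. By induction there is an exceptional configuration in $V=\C^b$ with dimensions $(\bg(b,c),1)$. Its subspaces span $V$, since it is indecomposable. Add $q$ more subspaces equal to $V$. The dimensions are now $(\bg(n,b),1)$, with sum $n+b$, and the subspaces still span $V$ when any one of them is omitted. Hence
\[
V'=\coker\Bigl(V^*\to\bigoplus V_p^*\Bigr)
\]
has dimension $n$ and contains each $V_p^*$ as a subspace. An endomorphism of this configuration is a block diagonal endomorphism of $\bigoplus V_p^*$ preserving $V^*$. Its transpose is an endomorphism of the configuration in $V$, hence a scalar.
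\end{proof}

Put $\phi(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part. This function on $\mathbb R/\Z$ is even and subadditive, and
\begin{equation}\label{eq:phi}
\chi(\bV,\bV)=r^2\Bigl(1-\sum_p\phi(m_p/r)\Bigr).
\end{equation}
The next inequality will give the uniqueness in Theorem~\ref{thm:introT}.

\begin{lemma}\label{lem:ineq}
Let $n>b>0$ be coprime, and let $s\in\frac1n\Z$ with $\frac1n<s\le\frac12$. Then
\[
\Sigma:=\phi(s)+\sum_{g\in\bg(n,b)}\phi(sg)\ge1.
\]
\end{lemma}
\begin{proof}
Multiply by $s$ the pairs in the recursion which leads from $(1,1)$ to $(n,b)$. Up to order, each step has the form $(\alpha,\beta)\mapsto(\alpha,\alpha+\beta)$; call $\phi(\alpha)$ its cost. Then $\Sigma$ is $2\phi(s)$ plus the cost of all steps.

Since $\{\alpha+\beta\}\ge\{\alpha\}+\{\beta\}-1$, a step lowers $\{\alpha\}\{\beta\}$ by at most its cost. The same holds for $\{-\alpha\}\{-\beta\}$. Both products vanish at the end, because $sn\in\Z$. So at each stage both are lower bounds for the remaining cost.

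As long as $\alpha,\beta\le1$, the sum of $2\phi(s)$ and the cost already paid equals
\begin{equation}\label{eq:paid}
1-s^2-(1-\alpha)(1-\beta),
\end{equation}
by induction on the number of steps. Consider the last pair with both entries less than $1$. Name them so that the next pair is $(\alpha,\alpha+\beta)$. Then $\alpha,\beta\ge s$ and $\alpha+\beta\ge1$.

Suppose that $\alpha+\beta>1$. The remaining cost is at least $\alpha\beta$. It is also at least $\phi(\alpha)+(1-\alpha)(2-\alpha-\beta)$. Adding \eqref{eq:paid}, we get
\[
\Sigma\ge1-s^2+\max(\alpha+\beta-1,\,1-\alpha)\ge1-s^2+\beta/2\ge1.
\]

Suppose that $\alpha+\beta=1$. At the pair $(\alpha,1)$ the quantity \eqref{eq:paid} is $1-s^2$. The larger entry of the final pair is the integer $sn\ge2$, so the final pair is not of the form $(\alpha+j,1)$ with $j\in\Z$. Hence some later step costs $\phi(\alpha)$. As $s\le\alpha\le1-s$, this is at least $s(1-s)\ge s^2$.
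\end{proof}

\section{Minimal singularities and their smoothings}\label{sec:minimal}

From now on $X$ is a normal projective surface with $H^1(\cO_X)=H^2(\cO_X)=0$, the point $P\in X$ is a minimal singularity of multiplicity $k+1$, and $\cX/R$ is a smoothing. We first place the germ $(P\in\cX)$ in a family of ruled surfaces.

\begin{proposition}\label{prop:model}
After a base change, there are a smoothing $\cZ/R$ of a normal surface $Z$, a flat morphism $\pi\colon\cZ\to\P^1_R$, and a point $P\in Z$ over $z=0$, such that:
\begin{enumerate}
\item $H^1(\cO_Z)=H^2(\cO_Z)=0$, and $(P\in\cZ)$ and $(P\in\cX)$ have a common \'etale neighborhood over $R$;
\item $\pi$ is smooth along $Z\setminus\{P\}$, and its fiber through $P$ consists of rational curves $A_0,\ldots,A_k$ meeting only at $P$;
\item $\pi$ is a ruling of the generic fiber $Y$ of $\cZ$; its singular fibers lie over distinct points $z_1,\ldots,z_N\in tR$, and each consists of two $(-1)$-curves;
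\item for $0\le i\le k$ there is a section $\sigma_i\subset\cZ\setminus\{P\}$ of $\pi$ which meets $A_i$.
\end{enumerate}
\end{proposition}
\begin{proof}
Embed an affine neighborhood of $P\in\cX$ in an affine space over $R$, with $P$ at the origin. Choose a linear form $z$ over $R$ which is general modulo $t$, and which has nondegenerate critical points with distinct values on the generic fiber. The second condition is open and dense, so it can be achieved without changing $z$ modulo $t$.

On the minimal resolution of $(P\in X)$, the maximal ideal generates the ideal of the fundamental cycle \cite{ArtinRat}. So the divisor of $z$ is the reduced exceptional curve together with $k+1$ disjoint transversal disks. Near the boundary of each disk, $z$ is a trivial family of annuli, and we cap it off by a trivial family of disks. We obtain a proper family over a disk whose central fiber is a reduced tree of smooth rational curves. Such a family is a blow up of a trivial $\P^1$-bundle. It therefore extends to a projective rational surface $\tilde Z\to\P^1$ with only one singular fiber. Contracting the exceptional curve gives $\pi\colon Z\to\P^1$. Since the singularity is rational, $Z$ is projective and $H^1(\cO_Z)=H^2(\cO_Z)=0$. By \cite{ArtinApprox}, $(P\in Z)$ and $(P\in X)$ have a common affine \'etale neighborhood over the $z$-line.

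We deform $Z$ as a scheme over $\P^1$, order by order in $t$, prescribing on this neighborhood the deformation given by $(\cX,z)$. Away from $P$ the morphism $\pi$ is smooth, so liftings exist locally and are locally unique. The obstruction to glueing lies in $H^2(Z,T_{Z/\P^1})=H^1(\P^1,R^1\pi_*T_{Z/\P^1})$. This group is zero, because $R^1\pi_*T_{Z/\P^1}$ is supported at $0$. An ample line bundle lifts, as $H^2(\cO_Z)=0$. Grothendieck's existence theorem and approximation now give $\cZ$ satisfying (a) and (b).

The critical locus of $\pi$ is proper over $R$ and meets $Z$ only at $P$. So it consists of the critical points of $z$ on the germ $(P\in\cX)$. After a base change these are sections, and (c) holds.

For (d), contract all components of the singular fiber of $\tilde Z$ except $A_i$. A general very ample section of the resulting Hirzebruch surface gives a section of $Z$ which avoids $P$ and meets $A_i$. Its normal bundle has no $H^1$, so it extends over $R$.
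\end{proof}

Let $C_p$ be the component of the fiber over $z_p$ which is disjoint from $\sigma_0$. The \emph{incidence matrix} is
\[
I=(I_{ip}),\qquad I_{ip}=(\sigma_i.C_p),\qquad 1\le i\le k,\quad1\le p\le N.
\]
We denote its rows by $I_1,\ldots,I_k$, and put $I_0=0$. Contracting the $C_p$ turns $\sigma_1,\ldots,\sigma_k$ into a picture deformation in the sense of \cite{dJvS}; the description by a planar Lefschetz fibration appears in \cite{PS}.

The divisor $(z=z_p)\subset\cZ$ is smooth over $R$ along each connected curve $A_i\setminus\{P\}$. So this curve meets only one of its two components. For the closure $\mathcal C_p$ of $C_p$ we obtain
\begin{equation}\label{eq:closure}
(\mathcal C_p\cap Z)\setminus\{P\}=\bigcup_{i\,:\,I_{ip}=1}A_i\setminus\{P\}.
\end{equation}
In particular no column of $I$ is zero. Let $\Gamma$ be the dual tree of the singular fiber of $\tilde Z$. Its leaves are $A_0,\ldots,A_k$. The following facts go back to \cite{dJvS}.

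\begin{proposition}\label{prop:incidence}
\begin{enumerate}
\item For each abelian group $G$ there is an exact sequence
\[
0\to H_2(M;G)\to G^N\xrightarrow{\,I\,}G^k\to H_1(M;G)\to0.
\]
The Bockstein map $\partial\colon H_2(M;\Q/\Z)\to H_1(M;\Z)$ sends the class of $\xi\in\Q^N$ to the class of $I\xi$.
\item $\|I_i-I_j\|^2$ is the distance between $A_i$ and $A_j$ in $\Gamma$.
\item $\det(II^{\mathsf T})=|H_1(L;\Z)|$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) Take the part of $\cZ_t$ over a small disk in the $z$-line, and remove a tubular neighborhood of $\sigma_0$. The result $W$ is a ball blown up at $N$ points, so its reduced homology has basis $C_1,\ldots,C_N$. The Milnor fiber is obtained from $W$ by removing tubular neighborhoods of the disjoint disks $\sigma_i\cap W$, $i\ge1$. Thus $H_*(W,M)$ is $\Z^k$ in degree $2$, and (a) is the homology sequence of the pair.

(b) Consider a ruled surface with reduced fibers, and let $F$ be the class of a fiber. For each node of a fiber, take the part of that fiber lying on one side of the node. These divisors form a basis of $F^\perp/F$ with intersection matrix $-1$. Hence, for two sections, $-(\sigma-\sigma')^2$ is the number of nodes separating them. Apply this on $Y$ and on $\tilde Z$. The number $(\sigma_i-\sigma_j)^2$ is the same on both.

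(c) By (b), the row lattice of $I$ is isometric to the cycle lattice of the graph obtained from $\Gamma$ by identifying all leaves. The determinant of a cycle lattice is the number of spanning trees. By the matrix-tree theorem, it is also the determinant of the reduced Laplacian, which here is minus the intersection matrix of the resolution.
\end{proof}

\begin{proposition}\label{prop:Tmatrix}
Let $(P\in X)\simeq\frac1{dn^2}(1,dna-1)$ with $n\ge2$, and let $\cX$ be $\Q$-Gorenstein at $P$. After reordering, the last $d$ columns of $I$ are equal, and for some $0<b<n$ prime to $n$,
\[
H_2(M;\Q/\Z)=\Bigl\{(s\,\bg(n,b),0,\ldots,0,x_1,\ldots,x_d):\ s=\sum x_i,\ ns=0\Bigr\}.
\]
The map $\partial$ sends every element with $s=1/n$ to one generator of $H_1(M;\Z)$.
\end{proposition}
\begin{proof}
\emph{Step 1.} We recover the triangulation found by de Jong and van Straten for cyclic quotient singularities (\cite{dJvS}; see also \cite{NPP}). Number the leaves of $\Gamma$ in order along the exceptional chain, and put $u_i=I_i-I_{i-1}$. By Proposition~\ref{prop:incidence}(b),
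\begin{equation}\label{eq:chain}
u_i\cdot u_{i+1}=-1,\qquad u_i\cdot u_j=0\quad\text{for }|i-j|>1.
\end{equation}
(In the statement, $I$ is taken with this numbering.) Let $J$ be the matrix with rows $u_1,\ldots,u_k$. It differs from $I$ by unimodular row operations. In each column of $J$ the nonzero entries alternate $1,-1,1,\ldots$.

The number of entries $-1$ in $u_j$ is $-I_{j-1}\cdot u_j$, which is $1$ for $j\ge2$ and $0$ for $j=1$. No column contains two of these entries, since the two rows would then have positive product. Let $\epsilon_1,\ldots,\epsilon_k$ be the standard basis of $\Z^k$, and put $\epsilon_{k+1}=0$. We have shown that $k-1$ columns have the form
\[
\tau=\epsilon_i-\epsilon_j+\epsilon_l,\qquad1\le i<j<l\le k+1,
\]
and that the others are basis vectors. Regard $\tau$ as a triangle with short sides $[i,j]$, $[j,l]$ and long side $[i,l]$. By \eqref{eq:chain}, the boundary of the sum of the triangles agrees with $\sum_{i\le k}[i,i+1]-[1,k+1]$ on all edges not containing $k+1$. The remaining edges form a tree, so the two cycles are equal.

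Thus $[1,k+1]$ is a long side; note that $k\geq 2$, since $P$ is not a double point. Likewise, each short side other than an edge $[i,i+1]$ is the long side of another triangle. Starting from $[1,k+1]$, we obtain a triangulation of the polygon with vertices $1,\ldots,k+1$. It has $k-1$ triangles, so it uses all of them.

\emph{Step 2.} Put $v_1=(1,0)$ and $v_{k+1}=(0,1)$, and put $v_j=v_i+v_l$ for each triangle. The vectors $v_j=(n_j,b_j)$ are primitive, and $\epsilon_j\equiv n_j\epsilon_1$ modulo the triangles. Hence the triangles and $\epsilon_1$ form a basis of $\Z^k$.

For a $\Q$-Gorenstein smoothing, $b_2(M)=d-1$ and $H_1(M;\Z)=\Z/n$ \cite[Proposition~13]{Manetti}. Since $J$ has rank $k$, there are $d$ remaining columns $\epsilon_{j_1},\ldots,\epsilon_{j_d}$, and $n$ divides each of the positive integers $n_{j_1},\ldots,n_{j_d}$. By Proposition~\ref{prop:incidence}(c) and the Cauchy--Binet formula,
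\[
dn^2=\sum(\text{maximal minors of }J)^2\ge n_{j_1}^2+\ldots+n_{j_d}^2\ge dn^2.
\]
So all $n_{j_i}$ equal $n$, and every maximal minor containing two of the remaining columns vanishes. These columns are therefore equal to one vector $\epsilon_j$, with $v_j=(n,b)$.

\emph{Step 3.} Adding to $\epsilon_j$ the triangle with middle vertex $j$ gives $\epsilon_i+\epsilon_l$. Suppose we have reached $x\epsilon_i+y\epsilon_l$ with $[i,l]\ne[1,k+1]$. Then $[i,l]$ is a short side of a triangle. If that triangle is $(i,l,l')$, add it $y$ times to get $(x+y)\epsilon_i+y\epsilon_{l'}$; the other case is symmetric. The relation $v_j=xv_i+yv_l$ is preserved, so we arrive at
\[
\epsilon_j+\sum_\tau g_\tau\tau=n\epsilon_1,
\]
where the nonzero $g_\tau$ form the list $\bg(n,b)$. For $\xi=(\xi_\tau,x_1,\ldots,x_d)$ and $s=\sum x_i$, this gives
\[
J\xi=\sum_\tau(\xi_\tau-sg_\tau)\tau+ns\,\epsilon_1.
\]
Both assertions follow. Replacing $b$ by its residue modulo $n$ only removes entries $g_\tau=n$, for which $sg_\tau=0$.
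\end{proof}

\section{Degenerations and vanishing bundles}\label{sec:vanishing}

\begin{definition}
A \emph{vanishing algebra} of degree $r$ on $\cX$ is an Azumaya algebra $\cA$ on $\cX\setminus\{P\}$ whose restriction to $X^\circ:=X\setminus\{P\}$ is isomorphic to $\Mat_r(\cO_{X^\circ})$. A twisted bundle $E$ on the general fiber is \emph{vanishing} if $\cEnd\,E\simeq\cA_t$ for a vanishing algebra $\cA$ on some base change of $\cX$.
\end{definition}

When $P$ is the only singular point of $X$, the exceptional bundles of \cite{Hacking,Cho,Kawamata} are vanishing in this sense.

The trivialization over $X^\circ$ is unique up to a constant element of $\operatorname{PGL}_r(\C)$. Outside a Milnor ball it extends continuously to the nearby fibers. So $\cA_t$ is a topological $\operatorname{PGL}_r$-bundle trivialized outside $M$. The obstruction to lifting it to $\operatorname{SL}_r$, relative to this trivialization, is a class
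\[
\xi(\cA)\in H^2(M,L;\tfrac1r\Z/\Z)\simeq H_2(M;\tfrac1r\Z/\Z)\subset H_2(M;\Q/\Z).
\]
This is the \emph{type}. It depends only on the germ at $P$ of $\cA$ and of its trivialization. Passing to the opposite algebra changes its sign. The image of $\xi(\cA)$ in $H^2(S;\Q/\Z)$ is the absolute obstruction class, normalized to be $c_1(E)/r$ when $\cA_t=\cEnd\,E$ with $E$ untwisted. The Brauer class is the Bockstein of that image, so
\begin{equation}\label{eq:Brauer}
[\cA_t]=\text{the image of }\partial\xi(\cA)\text{ under }H_1(M;\Z)\to H_1(S;\Z).
\end{equation}

In the rest of this section we work over $\hat R$ and compare vanishing algebras on $\cX$ and on $\cZ$. We use only property (a) of Proposition~\ref{prop:model}, so the two families play symmetric roles. The starting point is the observation, used in \cite[\S3.2]{Kawamata}, that deformations of a divisorial sheaf are local when $H^1(\cO)=H^2(\cO)=0$.

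Let $\mathcal U$ be a common affine \'etale neighborhood with only one point over $P$, and let $U$ be its closed fiber. Let $\mathfrak X^\circ,\mathfrak Z^\circ,\mathfrak U^\circ$ be the $t$-adic completions of the three families with $P$ removed. Local cohomology gives
\begin{equation}\label{eq:local}
H^1(X^\circ,\cO)\xrightarrow{\ \sim\ }H^1(U^\circ,\cO)\xleftarrow{\ \sim\ }H^1(Z^\circ,\cO).
\end{equation}
All higher cohomology of $\cO$ vanishes on these three surfaces, and $H^0(X^\circ,\cO)=H^0(Z^\circ,\cO)=\C$. Let $\mathsf V(X)$ be the category of vector bundles on $\mathfrak X^\circ$ with a trivialization modulo $t$, and all homomorphisms of bundles. Define $\mathsf V(Z)$ in the same way.

\begin{lemma}\label{lem:equiv}
There is an $\hat R$-linear equivalence $\Phi\colon\mathsf V(X)\to\mathsf V(Z)$, with a natural isomorphism $F|_{\mathfrak U^\circ}\simeq\Phi F|_{\mathfrak U^\circ}$ which respects the trivializations modulo $t$. It commutes with base change.
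\end{lemma}
\begin{proof}
We use the method of \cite{GM}. Let $C$ be a nonnegatively graded differential algebra over $\hat R$, complete and torsion free in each degree. Let $\MC(C)$ be the category whose objects are the square matrices $\omega$ over $tC^1$ with $d\omega+\omega^2=0$. A morphism $\omega\to\omega'$ is a matrix $u$ over $C^0$ with $du+\omega'u-u\omega=0$.

Choose finite affine covers of $X^\circ$ and $Z^\circ$, and cover $U^\circ$ by the intersections of their preimages. Let $C_X,C_Z,C_U$ be the full \v Cech complexes of the structure sheaves of $\mathfrak X^\circ,\mathfrak Z^\circ,\mathfrak U^\circ$, with the cup product. Taking $1+\omega$ as a cocycle identifies $\MC(C_X)$ with $\mathsf V(X)$, and likewise for $Z$. Let $C^p=C_X^p\oplus C_Z^p\oplus C_U^{p-1}$, with
\begin{align*}
d(x,y,h)&=(dx,\,dy,\,x-y-dh),\\
(x,y,h)(x',y',h')&=(xx',\,yy',\,hx'+(-1)^{\deg y}yh').
\end{align*}
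An object $(\omega_X,\omega_Z,h)$ of $\MC(C)$ is a pair of bundles with an isomorphism $1+h$ between them on $\mathfrak U^\circ$.

By \eqref{eq:local} and the Mayer--Vietoris sequence, $H^p(C/t)=0$ for $p\ge2$. For the same reason there is a space $H$ of cocycles in $C^1/t$ which maps isomorphically to both $H^1(X^\circ,\cO)$ and $H^1(Z^\circ,\cO)$. Let $H'$ be a complement to the cocycles in $C^1/t$. Choose an identification $C^1\simeq(C^1/t)[[t]]$, and define a differential subalgebra $B\subset C$ by
\[
B^0=\hat R\cdot1,\qquad B^1=(H\oplus H')[[t]],\qquad B^p=C^p\quad(p\ge2).
\]
The projections $B\to C_X$ and $B\to C_Z$ are quasi-isomorphisms modulo $t$.

We claim that $\MC(B)\to\MC(C_X)$ is an equivalence. The maps between the twisted complexes which compute morphisms are quasi-isomorphisms modulo $t$. By completeness they are quasi-isomorphisms, so the functor is fully faithful. Let $\omega\in\MC(C_X)$. Suppose that a matrix $\beta$ over $tB^1$ satisfies $d\beta+\beta^2=0$ and maps to $\omega$, both modulo $t^j$. As $H^2(B/t)=0$, we can change $\beta$ by a multiple of $t^j$ so that the equation holds modulo $t^{j+1}$. Modulo $t^{j+1}$, the difference between $\omega$ and the image of $\beta$ is then $t^j$ times a cocycle. We remove it by adding $t^j$ times a cocycle to $\beta$, and applying to $\omega$ an isomorphism congruent to $1$ modulo $t^j$. The process converges, which proves the claim.

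The same holds for $Z$, and $\Phi$ is the composite equivalence. The isomorphisms $1+h$ give the required natural isomorphism. The whole construction commutes with finite extensions of $\hat R$.
\end{proof}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item If $\mathcal G$ is a vector bundle on $\cX\setminus\{P\}$, then $H^0(\mathcal G)=H^0(\mathfrak X^\circ,\mathcal G)$.
\item A line bundle in $\mathsf V(X)$ is trivial if it is torsion, or if it is trivial on $\mathfrak U^\circ$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Extend $\mathcal G$ to a reflexive sheaf on $\cX$. Since $\cX$ is Cohen--Macaulay of dimension three, $H^2_P(\mathcal G)$ has finite length by local duality. The map $H^0(X,\mathcal G/t^j)\to H^0(X^\circ,\mathcal G/t^j)$ is injective. Its cokernel lies in $H^1_P(\mathcal G/t^j)$, which is the kernel of $t^j$ on $H^2_P(\mathcal G)$. The transition maps between these kernels are multiplication by $t$, so their inverse limit is zero. Now apply the theorem on formal functions.

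(b) By depth, units modulo $t^j$ lift to units modulo $t^{j+1}$, both on $X^\circ$ and on $U^\circ$. So for a line bundle which is trivial modulo $t^j$, the obstruction to triviality modulo $t^{j+1}$ is a well defined class in $H^1(\cO)$, additive under tensor products. The group $H^1(X^\circ,\cO)$ is torsion free and injects into $H^1(U^\circ,\cO)$. The assertion follows by induction on $j$.
\end{proof}

\begin{proposition}\label{prop:transfer}
To each vanishing algebra $\cA$ on $\cX/\hat R$ one can associate a vanishing algebra $\cA'$ on $\cZ/\hat R$, compatibly with base change, such that:
\begin{enumerate}
\item the reflexive extensions of $\cA$ and $\cA'$ are isomorphic on the $t$-adic completion of $\mathcal U$, compatibly with the trivializations modulo $t$;
\item this isomorphism identifies the algebras $H^0(\cA)$ and $H^0(\cA')$;
\item on the generic fibers, $h^p(\cA)=h^p(\cA')$ for all $p$;
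\item $\cA_1$ and $\cA_2$ have isomorphic generic fibers if and only if $\cA_1'$ and $\cA_2'$ do.
\end{enumerate}
\end{proposition}
\begin{proof}
An element of $\operatorname{PGL}_r$ congruent to $1$ modulo $t$ has a unique lift to $\operatorname{SL}_r$ congruent to $1$. Hence $\cA|_{\mathfrak X^\circ}=\cEnd\,F$ for some $F\in\mathsf V(X)$ with trivial determinant. By Lemma~\ref{lem:formal}(b), the determinant of $\Phi F$ is also trivial.

Let $\bar\cA$ be the reflexive extension of $\cA$. For each $j$, glue $\cEnd(\Phi F)/t^j$ on $Z^\circ$ to $\bar\cA/t^j$ on $U$, by \'etale descent and Lemma~\ref{lem:equiv}. By Grothendieck's existence theorem, the result is the completion of a coherent algebra on $\cZ$. It is Azumaya along $Z^\circ$ and has the same completion at $P$ as $\bar\cA$. Every point of $\cZ$ specializes to a point of $Z$, so it restricts to a vanishing algebra $\cA'$. Assertion (a) holds by construction. Assertion (b) follows from Lemmas~\ref{lem:equiv} and~\ref{lem:formal}(a).

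The sheaf $\bar\cA/t$ is a subsheaf of $\Mat_r(\cO_X)$ of finite colength $\ell$. So it has $h^2=0$ and $\chi=r^2-\ell$, and the same holds on the generic fiber. By (a), the number $\ell$ is the same for $\cA'$. Together with (b), this gives (c).

For (d), it suffices to prove the following statement, on $\cX$ and on $\cZ$: the generic fibers of $\cA_1,\cA_2$ are isomorphic if and only if there are maps $u\colon F_1\to F_2$ and $v\colon F_2\to F_1$ with $uv=vu=t^j$ for some $j$.

Given $u$ and $v$, the map $x\mapsto uxv$ is algebraic by Lemma~\ref{lem:formal}(a). Dividing it by $t^j$ gives an isomorphism of generic fibers.

Conversely, given such an isomorphism, multiply it by $t^j$ to get a section $s$ of $\cHom(\cA_1,\cA_2)$ which is not divisible by $t$. On $\mathfrak X^\circ$ we view $s$ as a section of
\[
\cHom(F_1,F_2)\otimes\cHom(F_2,F_1).
\]
It is a tensor of rank one by the Skolem--Noether theorem. Modulo $t$ it is a nonzero section of a trivial bundle on $X^\circ$, so it is constant and nowhere zero. Thus locally $s=u\otimes v$ with $uv=vu=t^j$, and the local sections $u$ span a line subbundle $\Lambda$ which is trivial modulo $t$. Since $X^\circ$ is integral, $\det u$ is a unit times a fixed power of $t$. Therefore $\Lambda^{\otimes r}\simeq\det F_2\otimes\det F_1^{-1}$ is trivial. By Lemma~\ref{lem:formal}(b), $\Lambda$ is trivial, so $u$ and $v$ exist globally.
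\end{proof}

\section{Rigid bundles from degenerations}\label{sec:main}

\subsection{Analysis of the ruled model}
Contracting the curves $C_p$ maps $Y$ to a Hirzebruch surface $T$. So each configuration $\bV$ defines a bundle $E(\bV)$ on $Y$. We extend it to the regular scheme $\cZ\setminus\{P\}$ as follows: $\cE(\bV)$ is the reflexive sheaf of $V$-valued rational functions with at most simple poles along the divisors $\mathcal C_p$, and with polar part along $\mathcal C_p$ in $V_p$. The next proposition is the main step of the construction.

\begin{proposition}\label{prop:exist}
Let $\bV$ be rigid, and suppose that $\kappa=I\bfm/r$ is integral. Then $\cE(\bV)$ is locally free on $\cZ\setminus\{P\}$, and
\[
\cE(\bV)|_{Z^\circ}=V\otimes\cO_{Z^\circ}\bigl(\textstyle\sum_{i\geq 1}\kappa_iA_i\bigr).
\]
Every direct summand $\bV'$ of $\bV$ satisfies $I\bfm'/r'=\kappa$.
\end{proposition}
\begin{proof}
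By \eqref{eq:closure} it suffices to work near a point of $A_i\setminus\{P\}$ with $i\geq1$. Let $O=R[z]_{(t,z)}$. Let $\mathcal N$ be the $O$-module of $V$-valued rational functions with at most simple poles along the divisors $z=z_p$ with $I_{ip}=1$, and with residues in $V_p$. It is reflexive over a regular local ring of dimension two, hence free. Since $\pi$ is smooth at our point, $\cE(\bV)=\pi^*\mathcal N$ there. This proves local freeness.

The determinant of $\mathcal N$ is generated by $\prod_p(z-z_p)^{-I_{ip}m_p}$. So $\mathcal N/t$ is a lattice in $V\otimes\C(z)$ over $O_0=\C[z]_{(z)}$, with determinant $z^{-r\kappa_i}O_0$.

Let $u\in\End V$ be any linear map. Since $\bV$ is rigid, the map
\[
\End V\to\bigoplus_q\Hom(V_q,V/V_q)
\]
is surjective. For each $p$, choose $u_p\in\End V$ whose image has the same $p$th component as that of $u$, and has all other components zero. The value of
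\[
zu-\sum_pz_pu_p
\]
at $z=z_q$ preserves $V_q$, for every $q$. So this endomorphism preserves $\mathcal N$. Reducing modulo $t$, we see that $\mathcal N/t$ is stable under $z\End(V\otimes O_0)$.

Hence the exponents of the elementary divisors of $\mathcal N/t$ with respect to $V\otimes O_0$ differ by at most one. Their sum is $-r\kappa_i$, so they all equal $-\kappa_i$. Thus $\mathcal N/t=z^{-\kappa_i}V\otimes O_0$, as required.

The construction commutes with direct sums. So the lattice of a summand $\bV'$ is $z^{-\kappa_i}V'\otimes O_0$, and taking its determinant gives the last assertion.
\end{proof}

\begin{proposition}\label{prop:classify}
Let $\cA$ be a vanishing algebra of degree $r$ on $\cZ/\hat R$ whose generic fiber has $H^1=0$. Then its geometric generic fiber is $\cEnd\,E(\bV)$ for a rigid configuration $\bV$ with $0\le m_p<r$.
\end{proposition}
\begin{proof}
We work on the geometric generic fiber $Y$. It is rational, so $\cA=\cEnd\,E$ there for a vector bundle $E$. The families of rational curves $\sigma_0$ and $\pi^{-1}(\infty)$ avoid $P$. On their closed fibers $\cA\otimes\cO(-1)$ has no $H^1$, so the same holds on their generic fibers. Thus the restrictions of $E$ to $\sigma_0$ and to $\pi^{-1}(\infty)$ have the form $\cO(j)^r$. After tensoring with a line bundle, $E$ is trivial on $\pi^{-1}(\infty)$, and hence on a general fiber of $\pi$.

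Let $C$ be a component of a fiber. The group $H^2(\cEnd\,E(-C))$ is dual to $H^0(\cEnd\,E(K_Y+C))$, which vanishes by restriction to a general fiber. So $E|_C$ is rigid. After tensoring with multiples of the $C_p$, we may therefore assume that
\[
E|_{C_p}\simeq\cO(-1)^{m_p}\oplus\cO^{r-m_p},\qquad0\le m_p<r.
\]
The kernel of $E\to\bigoplus\cO_{C_p}(-1)^{m_p}$ is a bundle whose restriction to $C_p$ is an extension of $\cO^{r-m_p}$ by $\cO^{m_p}$, hence trivial. So it is the pullback of a bundle $G$ on $T$, and $E=E(G,V_\bullet)$ for subspaces $V_p$ of dimension $m_p$.

By Lemma~\ref{lem:blowup}, $H^1(\cEnd\,G)=0$. The preceding argument shows that $G$ is rigid on every fiber of $T\to\P^1$. It has degree zero on the fibers, so it is trivial on each, and it is the pullback of $G|_{\sigma_0}=E|_{\sigma_0}\simeq\cO(j)^r$. After one more twist, $G$ is trivial and $E=E(\bV)$. The configuration $\bV$ is rigid by Lemma~\ref{lem:blowup}. It lies in an open orbit, so we may take it to be defined over $\C$.
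\end{proof}

If a vanishing algebra on $\cZ/R$ has general fiber $\cEnd\,E(\bV)$, then its type is $\bfm/r$. Indeed, the image of the type in $H^2(\cZ_t;\Q/\Z)$ is $\sum\xi_pC_p$, and it is also $c_1(E(\bV))/r$. Intersecting with $C_p$ gives $\xi_p=m_p/r$.

\subsection{Passage to the global case}

\begin{theorem}\label{thm:main}
Let $X$ be a normal projective surface with $H^1(\cO_X)=H^2(\cO_X)=0$, let $P\in X$ be a minimal singularity, and let $\cX$ be a smoothing with incidence matrix $I$ at $P$. Let $r\ge1$ and $\bfm\in\{0,\ldots,r\}^N$. The following conditions are equivalent:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item the general fiber $S$ carries a rigid vanishing bundle $E$ of rank $r$ and type $\bfm/r$;
\item $I\bfm\equiv0\pmod r$, and there is a rigid configuration $\bV$ with dimension vector $(r;\bfm)$.
\end{enumerate}
When they hold:
\begin{enumerate}
\item a rigid vanishing bundle has the same rank and type as $E$ if and only if it is the tensor product of $E$ and a line bundle;
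\item $\End E\simeq\End\bV$ as algebras;
\item the summand of $E$ corresponding to a summand $\bV'$ of $\bV$ is vanishing, of rank $r'$ and type $\bfm'/r'$;
\item the Brauer class of $E$ is the image of $I\bfm/r\in\coker I=H_1(M;\Z)$ in $H_1(S;\Z)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Replacing a subspace $V_p=V$ by $0$ changes none of the assertions, so we may assume that all $m_p<r$.

Assume (2). By Proposition~\ref{prop:exist}, $\cEnd\,\cE(\bV)$ is a vanishing algebra on $\cZ$. Its global sections contain $\End\bV$. By Lemma~\ref{lem:blowup}, a basis of $\End\bV$ is a basis of $H^0$ on the generic fiber, and the higher cohomology there vanishes.

Apply Proposition~\ref{prop:transfer} from $\cZ$ to $\cX$. We get a vanishing algebra $\cA$ on $\cX/\hat R$ and a homomorphism $\End\bV\to H^0(\cA)$ with the same properties. Near $P$, the algebra $\cA$ is formally isomorphic to $\cEnd\,\cE(\bV)$, compatibly with $\End\bV$ and with the trivializations. By approximation we may assume that all this is defined over $R$, and that the isomorphism exists on an \'etale neighborhood of $P$.

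Write $\cA_t=\cEnd\,E$. Then $E$ is rigid and satisfies (b). Since the type is a local invariant, it equals $\bfm/r$. This proves (1). If $e\in\End\bV$ is an idempotent with image $\bV'$, then $e$ is a constant matrix on $X^\circ$, so $e\cA e$ is a vanishing algebra. Its germ is that of $\cEnd\,\cE(\bV')$, which proves (c). Assertion (d) follows from \eqref{eq:Brauer} and Proposition~\ref{prop:incidence}(a).

Assume (1), and let $\cA$ be a vanishing algebra of type $\bfm/r$ with $\cA_t=\cEnd\,E$. By Propositions~\ref{prop:transfer}(c) and~\ref{prop:classify}, after a base change the generic fiber of $\cA'$ is $\cEnd\,E(\bV)$ for a rigid configuration $\bV$ of proper subspaces. Approximation gives a vanishing algebra on $\cZ/R$ with this generic fiber, and with the same germ and trivialization at $P$ as $\cA$. Comparing types, we see that $\bV$ has dimension vector $(r;\bfm)$. Moreover $I\bfm\equiv0\pmod r$, because the type lies in $H_2(M;\Q/\Z)$. This proves (2).

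The last paragraph shows that, in the rigid case, the degree and type of $\cA$ determine the geometric generic fiber of $\cA'$. Conversely, that fiber determines $c_1(E(\bV))$ modulo $r$, and hence the type. So (a) follows from Proposition~\ref{prop:transfer}(d).
\end{proof}

\begin{corollary}\label{cor:orth}
Let $d\ge2$. The following conditions are equivalent:
\begin{enumerate}[label=\normalfont(\arabic*)]
\item $S$ carries orthogonal exceptional twisted bundles $E_1,\ldots,E_d$ whose direct sum is vanishing, with $\operatorname{rank}E_1=n$;
\item there are an exceptional configuration with dimension vector $(n;\bfm)$ such that $I\bfm\equiv0\pmod n$, and $d$ equal columns of $I$ on which $\bfm$ takes the values $(c\pm1,c,\ldots,c)$ for some $c$.
\end{enumerate}
In this case all $E_i$ have rank $n$, and $d\le b_2(M)+1$.
\end{corollary}
\begin{proof}
Assume (1). By Theorem~\ref{thm:main}, the sum corresponds to a rigid configuration with endomorphism algebra $\C^d$. This is a sum of $d$ orthogonal exceptional configurations. By Proposition~\ref{prop:orth} their dimension vectors are $(n;\mathbf c\pm e_{p_i})$. By the last assertion of Proposition~\ref{prop:exist}, the vector $I(\mathbf c\pm e_{p_i})/n$ is integral and independent of $i$. So the columns $p_1,\ldots,p_d$ are equal, and (2) holds. They give $d-1$ independent elements of $\ker I=H_2(M;\Z)$.

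Assume (2). Permuting the $d$ subspaces gives $d$ exceptional configurations, which are orthogonal by Proposition~\ref{prop:orth}. Apply Theorem~\ref{thm:main} to their direct sum.
\end{proof}

\subsection{Singularities of class T}

\begin{theorem}\label{thm:T}
Let $X$ be a normal projective surface with $H^1(\cO_X)=H^2(\cO_X)=0$, and let $(P\in X)\simeq\frac1{dn^2}(1,dna-1)$ with $n\ge2$. Let $\cX$ be a smoothing which is $\Q$-Gorenstein at $P$. Then there are a class $\alpha\in\Br S$ and orthogonal exceptional $\alpha$-twisted vanishing bundles $E_1,\ldots,E_d$ of rank $n$ such that:
\begin{enumerate}
\item $\alpha$ generates the image of $H_1(M;\Z)\simeq\Z/n$ in $H_1(S;\Z)$;
\item up to tensoring with a line bundle, every exceptional vanishing bundle of rank greater than one is some $E_i$ or $E_i^\vee$; this gives exactly $2d$ classes if $n>2$, and exactly $d$ if $n=2$;
\item if $\alpha=0$, then after a base change the $E_i$ can be taken to be the general fibers of reflexive sheaves $\cE_i$ on $\cX$, locally free off $\Sing X$, with $(\cE_i|_X)^{\vee\vee}\simeq\cO_X(D)^{\oplus n}$ for one Weil divisor $D$.
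\end{enumerate}
\end{theorem}
\begin{proof}
In the coordinates of Proposition~\ref{prop:Tmatrix}, put $\bfm^i=(\bg(n,b),0,\ldots,0,e_i)$, where $e_i\in\Z^d$ is the $i$th basis vector. By Propositions~\ref{prop:Euclid} and~\ref{prop:orth}, the $(n;\bfm^i)$ are the dimension vectors of orthogonal exceptional configurations. The vector $I\bfm^i/n$ is integral, is independent of $i$, and generates $H_1(M;\Z)$. Theorem~\ref{thm:main}, applied to the direct sum, gives $E_1,\ldots,E_d$ and (a).

(b) Let $E$ be an exceptional vanishing bundle of rank $r>1$ and type
\[
\xi=(s\,\bg(n,b),0,\ldots,0,x_1,\ldots,x_d).
\]
It corresponds to an exceptional configuration. By \eqref{eq:sums} we have $\sum\xi_p=sb$ in $\Q/\Z$, so $s$ has order $r$ by Lemma~\ref{lem:coprime}. Replacing $E$ by $E^\vee$ if necessary, we may assume that $0<s\le\frac12$. By \eqref{eq:phi} and subadditivity,
\[
1-\frac1{r^2}=\sum_i\phi(x_i)+\sum_g\phi(sg)\ge\phi(s)+\sum_g\phi(sg).
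\]
Lemma~\ref{lem:ineq} forces $s=1/n$, and so $r=n$. Now \eqref{eq:sums} gives $\sum\phi(x_i)=\phi(1/n)$. Each $x_i$ lies in $\frac1n\Z/\Z$, where every nonzero value of $\phi$ is at least $\phi(1/n)$. So exactly one $x_i$ is nonzero, and $\xi=\bfm^i/n$. Both statements in (b) now follow from Theorem~\ref{thm:main}(a).

(c) Let $\cA$ be the vanishing algebra of $\bigoplus E_i$. Since $p_g=0$, smooth and proper base change identifies $\Br S$ with the Brauer group of the geometric generic fiber. So $\cA$ splits on the generic fiber after a base change. The Brauer group of the regular scheme $\cX\setminus\Sing X$ injects into that of its function field. Hence $\cA=\cEnd\,\cE$ there for a vector bundle $\cE$. The idempotents of $\cA$ split $\cE$ into bundles $\cE_i$. On $X\setminus\Sing X$ the algebra is trivial and the idempotents are constant. So each $\cE_i$ restricts to the sum of $n$ copies of the same line bundle. It remains to take reflexive extensions.
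\end{proof}

\begin{remark}\label{rmk:Cho}
Let $M_Q$ be the Milnor fiber at $Q\in\Sing X$. The homology sequence of the pair $(S,\bigcup M_Q)$ contains
\[
H_2(X;\Z)\to\bigoplus_QH_1(M_Q;\Z)\to H_1(S;\Z).
\]
The divisor in the main theorem of \cite{Cho} maps to a generator of $H_1(M_P;\Z)$ and to zero in the other summands. So its existence implies $\alpha=0$. We also have $\alpha=0$ whenever $|H_1(S;\Z)|$ is prime to $n$. Cho's theorem includes the singularity $A_{d-1}$ as the case $n=1$. There $I$ is the row $(1,\ldots,1)$ of length $d$, and Corollary~\ref{cor:orth} gives $d$ orthogonal line bundles.
\end{remark}

\subsection{Examples}\label{subsec:examples}

\emph{Enriques surfaces.} Enriques surfaces occur as $\Q$-Gorenstein smoothings of rational surfaces with singularities $\frac14(1,1)$; see \cite{Urzua}. On an Enriques surface, an untwisted bundle of rank two has $\chi(E,E)=4+c_1^2-4c_2$, which is even. So no such bundle is exceptional. Thus Cho's theorem becomes false if the hypothesis on $D$ is simply deleted. Theorem~\ref{thm:T} gives instead an exceptional bundle of rank two twisted by the nonzero Brauer class.

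\smallskip
\emph{The cone over the rational normal quartic.} Here $k=3$, and any two leaves of $\Gamma$ are at distance $2$. Up to the order of the columns, Proposition~\ref{prop:incidence}(b) leaves two matrices:
\[
\begin{pmatrix}1&1&0\\1&0&1\\0&1&1\end{pmatrix},\qquad
\begin{pmatrix}1&1&0&0\\1&0&1&0\\1&0&0&1\end{pmatrix}.
\]
The first belongs to the $\Q$-Gorenstein smoothing, and Hacking's bundle corresponds to three lines in $\C^2$. For the second, a nonzero type has $\bfm=(c,r-c,r-c,r-c)$, with $\chi=(r-2c)^2$. When $r=2c\pm1$ this is a real root of $\tilde D_4$ of nonzero defect, hence the dimension vector of an exceptional configuration. Up to line bundles, there are therefore exactly two exceptional vanishing bundles of each odd rank $r\ge3$, and none of even rank.

\smallskip
\emph{Singularities which are not quotients.} Suppose that the smoothing of $P$ admits a simultaneous minimal resolution. Then the lattices $F^\perp/F$ of $Y$ and $\tilde Z$ coincide. The two bases in the proof of Proposition~\ref{prop:incidence}(b) agree up to order and signs. So the columns of $I$ correspond to the edges of $\Gamma$, with $I_{ip}=1$ when the edge $p$ separates $A_i$ from $A_0$. Also $H_1(M;\Z)=0$, so all vanishing bundles are untwisted.

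Take a $(-3)$-curve with three arms of $(-2)$-curves, of lengths $d_1-1$, $d_2-1$, $d_3-1$. This singularity is minimal, and it is not a quotient singularity if all $d_i\ge3$. The tree $\Gamma$ has three legs, with $d_1,d_2,d_3$ edges. An exceptional configuration of proper subspaces of $\C^2$ consists of three distinct lines and zero subspaces. The congruence $I\bfm\equiv0\pmod2$ puts one line on each leg. Up to line bundles, there are therefore exactly $d_1d_2d_3$ exceptional vanishing bundles of rank two. Moving the line along the $i$th leg gives an orthogonal collection of length $d_i$.

\end{document}
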